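\documentclass[english,aps,tightenlines,notitlepage]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Conserved field equations for entropic gravity with modified Unruh temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this work, the modifications of the Unruh temperature that are compatible with energy-momentum conservation in entropic gravity are classified. The generalized Einstein equations proposed so far are shown to admit no static, asymptotically flat body of nonzero mass. The correction factor is then allowed to depend on the acceleration $a$, the potential $\phi$ and the area of the screen. It is proved that the modified equipartition law is a component of an identically conserved field equation, of any differential order, if and only if the factor depends on $ae^{-\phi}$ alone. For such factors all second order static field equations are found. They are unique up to two constants, follow from a covariant action and place no restriction on the acceleration. For the generalized uncertainty principle, the modified Poisson equation is recovered and exact regular stars with arbitrarily large accelerations are constructed.
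\end{abstract}

\maketitle

\section{Introduction}

Thermodynamics offers one of the few routes to a generalized theory of gravity that do not require a complete quantum theory. Bekenstein and Hawking assigned an entropy and a temperature to black holes \cite{bekenstein,hawking}, and Unruh found that an accelerated observer has a temperature of the same form \cite{unruh}. In 1995, Jacobson obtained Einstein's equations from the Clausius relation \cite{jacobson}. Later, Verlinde combined the Unruh temperature with the equipartition of energy on a holographic screen and interpreted gravity as an entropic force \cite{verlinde} (see also \cite{padmanabhan}).

A correction to any of these ingredients changes the law of gravity \cite{gao,ho,sheykhi}. Wang collected such models into a single factor $f(a,A)$, depending on the acceleration and on the area of the screen. He wrote the corresponding field equations and found that they conserve energy and momentum only under an additional constraint \cite{wang}. Kibaro\u{g}lu \cite{kibaroglu} applied this method to the temperature predicted by the generalized uncertainty principle (GUP) \cite{scardigli}, and concluded from the same constraint that few accelerations are allowed. More recently, Rostami and collaborators studied different field equations for the same law, in which the matter tensor is in general not conserved, and investigated their spherically symmetric solutions \cite{rostami1,rostami2}.

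The thermodynamic argument itself supplies only one component of the field equations. It is therefore natural to ask whether a better choice of the other components removes the difficulty. Related questions have been studied in other settings. Visser examined when a Newtonian conservative force can be entropic \cite{visser}. Hossenfelder gave a covariant action for Verlinde's later model of dark matter \cite{hossenfelder}. Blanchet and Marsat obtained a nonlinear Poisson equation from an action containing a function of the acceleration of a preferred foliation \cite{blanchet}, although their theory obeys the equipartition law only in the Newtonian limit. To our knowledge, it has not been determined which correction factors allow the exact relativistic law to coexist with conservation.

Here we answer this question. We find that no nonconstant factor of the forms used in \cite{wang,kibaroglu,rostami1,rostami2} can do so. There is exactly one way of inserting the redshift that works, and it works for every function of the acceleration. It leaves the modified Poisson equation of \cite{kibaroglu} unchanged and leads to field equations that are essentially unique.

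The plan of the paper is the following. In Sec.~II, the modified temperature and the equipartition law are recalled. In Sec.~III, the earlier field equations are shown to have no isolated solutions. The admissible correction functions are classified in Sec.~IV. In Sec.~V, the conserved field equations and their action are obtained. Sec.~VI treats Poisson's equation and exact stars, and the last section discusses the results and their limits.

\section{GUP corrected Unruh temperature and the equipartition law}

We set $c=k_B=1$ and use the curvature conventions of \cite{wald}. To first order in the GUP parameter $\beta$, the Unruh temperature used in \cite{scardigli,kibaroglu} is
\begin{equation}
T=\frac{\hbar a}{2\pi}f,\qquad f=1+ba^{2},\qquad b=\frac{\beta l_p^{2}}{2\pi^{2}},\label{gup}
\end{equation}
where $l_p$ is the Planck length. To transfer this formula to a static spacetime, we write the metric in the conformal form of Geroch \cite{geroch},
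\begin{equation}
ds^{2}=-e^{2\phi}dt^{2}+e^{-2\phi}\gamma_{ij}dx^{i}dx^{j}.\label{metric}
\end{equation}
The static observers have velocity $u=e^{-\phi}\partial_t$, spatial metric $h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu$ and acceleration $a_\mu=\nabla_\mu\phi$, whose norm is $a$. Latin indices are moved with $\gamma_{ij}$, whose covariant derivative is $D_i$ and whose Einstein tensor is $\hat G_{ij}$. We write $\phi_i=D_i\phi$ and
\begin{equation}
p=\sqrt{\gamma^{ij}\phi_i\phi_j}=ae^{-\phi}.
\end{equation}

The screens $\mathcal S$ are the level surfaces of $\phi$. A screen carries $dA/G\hbar$ bits per area element, at the redshifted temperature $e^{\phi}T$. Equating the equipartition energy with the Komar mass of the enclosed matter gives
\begin{equation}
\frac{1}{4\pi G}\oint_{\mathcal S}f\,e^{\phi}a\,dA=\int e^{\phi}(\rho+S)\,dV,
\end{equation}
where $\rho=T_{\mu\nu}u^\mu u^\nu$ and $S=T_{\mu\nu}h^{\mu\nu}$. As in \cite{verlinde,wang,kibaroglu,rostami1}, we apply the divergence theorem and identify the integrands,
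\begin{equation}
\nabla_\mu(fa^{\mu})=e^{2\phi}D^{i}(f\phi_i)=4\pi G(\rho+S).\label{law}
\end{equation}
We call this the equipartition law.

The argument of $f$ is the proper acceleration $a$ in \cite{kibaroglu}, and the redshifted acceleration $e^{\phi}a$ in \cite{wang,rostami1,rostami2}. In \cite{wang}, $f$ may also depend on the area $A$ of the screen through the point. To cover all these cases, we consider an arbitrary function
\begin{equation}
f=f(\phi,a,A),\qquad \phi\le0,\quad a>0,\quad A>0.\label{general}
\end{equation}
The range of $\phi$ is that of an attractive field normalized to zero at infinity. We assume that $af$ is smooth for $a>0$ and has a $C^1$ extension to $a=0$, where it vanishes. In particular, zero acceleration corresponds to zero temperature.

We will also need the divergence of a time independent symmetric tensor $E_{\mu\nu}$. Inserting Eq.~(\ref{metric}) into
$\nabla^\mu E_{\mu i}=(-g)^{-1/2}\partial_\mu(\sqrt{-g}\,g^{\mu\nu}E_{\nu i})-\frac12E^{\mu\nu}\partial_ig_{\mu\nu}$, we get
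\begin{equation}
\nabla^{\mu}E_{\mu i}=e^{2\phi}D^{j}E_{ij}+E_{\mu\nu}\left(u^{\mu}u^{\nu}+h^{\mu\nu}\right)\phi_i.\label{div}
\end{equation}
The time component of the divergence vanishes whenever $E_{ti}=0$.

\section{Absence of isolated solutions of the earlier equations}

The field equations of \cite{wang,kibaroglu} are
\begin{equation}
fR_{\mu\nu}-\nabla_\mu\nabla_\nu f=8\pi G\left(T_{\mu\nu}-\tfrac12g_{\mu\nu}T^{\alpha}{}_{\alpha}\right).\label{old1}
\end{equation}
On a static spacetime, those of \cite{rostami1,rostami2} take the form
\begin{equation}
fR_{\mu\nu}+(a^{\alpha}\nabla_\alpha f)\,u_\mu u_\nu=8\pi G\left(T_{\mu\nu}-\tfrac12g_{\mu\nu}T^{\alpha}{}_{\alpha}\right).\label{old2}
\end{equation}
Since $R_{\mu\nu}u^\mu u^\nu=\Box\phi$, the time-time component of each is Eq.~(\ref{law}).

In this section, $f$ is a positive function of $a$ or of $e^{\phi}a$. We assume that, for small positive values of its argument,
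\begin{equation}
f(a)\neq f(0),\qquad f(a)-f(0)=o(\sqrt a).\label{hyp}
\end{equation}
This includes Eq.~(\ref{gup}) for every $\beta\ne0$, as well as the Debye corrections, for which $f(0)=0$. Suppose that one of the two systems has a smooth static vacuum solution outside a large sphere, with
\begin{equation}
h_{ij}=\delta_{ij}+O(r^{-1}),\quad \partial_kh_{ij}=O(r^{-2}),\quad \phi\to0,\quad \phi_i=\frac{GMx_i}{r^{3}}+o(r^{-2}),\quad M\neq0.\label{af}
\end{equation}
No spatial symmetry is assumed.

By Eq.~(\ref{law}), the flux of $fe^{\phi}a^\mu$ is the same through all large spheres. It is nonzero because its integrand has the sign of $M$, and its limit is $4\pi GMf(0)$. Hence $f(0)>0$.

On time independent functions, $\Box$ is the elliptic operator $(\delta^{ij}+O(r^{-1}))\partial_i\partial_j+O(r^{-2})\,\partial$, so the maximum principle applies. It has the following consequence: if both $v$ and $\Box v$ have finite limits at infinity, the limit of $\Box v$ is zero. Indeed, suppose that this limit is positive. For a small fixed $\epsilon>0$ and every sufficiently distant point $x_0$, the function $v-\epsilon|x-x_0|^2$ is subharmonic on the unit ball about $x_0$. Then $v(x_0)\le\max_{|x-x_0|=1}v-\epsilon$, which is impossible as $x_0\to\infty$. A negative limit is excluded by considering $-v$.

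Let us begin with Eq.~(\ref{old1}). In vacuum, its trace and its divergence are
\begin{equation}
fR=\Box f,\qquad \tfrac12f\nabla_\mu R=\nabla_\mu\Box f.
\end{equation}
Together they show that $f^{2}R=f\Box f$ is constant. By the previous paragraph this constant is zero, so $|f-f(0)|$ is a positive harmonic function at large $r$. On the other hand,
\begin{equation}
\Box\left(r^{-1}+r^{-3/2}\right)=\tfrac34r^{-7/2}+O(r^{-4})>0 .
\end{equation}
Choose $\epsilon>0$ such that $|f-f(0)|\ge\epsilon(r^{-1}+r^{-3/2})$ on one large sphere. Both sides vanish at infinity, so the inequality holds everywhere outside that sphere. But $a=O(r^{-2})$ and Eq.~(\ref{hyp}) give $f-f(0)=o(r^{-1})$, a contradiction.

Next, Eq.~(\ref{old2}) gives $R_{\mu\nu}=\psi u_\mu u_\nu$ in vacuum, where $\psi=-a^\alpha\nabla_\alpha f/f=\Box\phi$. The contracted Bianchi identity reads $\psi\nabla_\mu\phi=-\frac12\nabla_\mu\psi$, so $e^{2\phi}\psi$ is constant. This constant is again zero. Thus $f$ is constant along the gradient lines of $\phi$. By Eq.~(\ref{af}), these lines reach infinity from every distant point. Therefore $f=f(0)$ at large $r$, which contradicts Eq.~(\ref{hyp}).

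We conclude that, \emph{under the condition (\ref{hyp}), neither Eq.~(\ref{old1}) nor Eq.~(\ref{old2}) has a static, asymptotically flat vacuum exterior of nonzero mass.} The narrow range of validity found in \cite{kibaroglu} thus contains no isolated static star or black hole, however small the nonzero parameter $\beta$ may be. Solutions with other asymptotics, such as logarithmic potentials \cite{rostami2}, are outside this statement.

\section{Conservation law and admissible correction functions}

We now keep only the equipartition law and look for field equations $E_{\mu\nu}=8\pi GT_{\mu\nu}$ that contain it. By a \emph{conserved completion} we mean a rule that assigns a time independent symmetric tensor $E_{\mu\nu}$, with $E_{ij}$ of class $C^1$, to every smooth static metric for which $f$ is defined, such that
\begin{enumerate}
\item[(i)] $E_{\mu\nu}(u^\mu u^\nu+h^{\mu\nu})=2\nabla_\mu(fa^\mu)$, which is the law (\ref{law});
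\item[(ii)] $\nabla^\mu E_{\mu\nu}=0$;
\item[(iii)] if the metric is Minkowskian outside a bounded region, the force $\oint E_{ij}n^j\,dA$ on a large sphere tends to zero with increasing radius.
\end{enumerate}
No action and no bound on the number of derivatives are assumed. Condition (iii) holds for every local covariant tensor, because $E_{ij}$ is then constant in the flat region. It also holds for nonlocal expressions that decay faster than $r^{-2}$. This includes theories with further fields, provided those fields can be solved for on a given static metric and their stresses have this decay.

By Eq.~(\ref{div}), conditions (i) and (ii) imply
\begin{equation}
D^{j}E_{ij}=-2\phi_i\,D^{j}(f\phi_j).\label{key}
\end{equation}
Let us take $\gamma_{ij}=\delta_{ij}$, with $\phi=0$ outside a ball. Integration of Eq.~(\ref{key}) and condition (iii) give
\begin{equation}
\mathcal F\equiv\int\phi_3\,\partial_j(f\phi_j)\,d^{3}x=0.\label{force}
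\end{equation}
In other words, a body must not exert a net force on itself. This criterion is familiar from modified Newtonian dynamics \cite{felten,bm}. It is empty in spherical symmetry, so we test it on screens that are spheres with different centers.

Start from a smooth radial potential which equals $s_0<0$ in a central ball, vanishes outside a larger ball, and has positive radial derivative in between. Let $r(s)$ be the radius of the sphere $\phi=s$, for $s_0<s<0$. Now move the center of this sphere to the point $z(s)$ of the third axis, where $z$ is smooth, has compact support in $(s_0,0)$ and satisfies $|z'|<r'$. The spheres remain nested and define a new smooth potential. If $\zeta$ is the cosine of the polar angle on a sphere, then
\begin{equation}
p=\frac{1}{r'+z'\zeta},\qquad A=4\pi e^{-2s}r^{2},\qquad \phi_3\,d^3x=r^{2}\zeta\,ds\,d\Omega .\label{spheres}
\end{equation}
The variables $(s,r,p)$ are equivalent to $(\phi,a,A)$. We regard $f$ as a function of them and choose a smooth $P(s,r,p)$ with $P_p=pf$. Subscripts $s$, $r$, $p$ denote partial derivatives. Since $p\,\partial_ip=\phi_j\partial_i\phi_j$, we have
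\begin{equation}
\phi_i\,\partial_j(f\phi_j)=\partial_j\left(f\phi_i\phi_j-P\delta_{ij}\right)+\left(P_s+r'P_r\right)\phi_i .\label{ident}
\end{equation}
Integrate this over a shell that contains all the displaced spheres. The boundary terms, and the contribution to $\mathcal F$ from outside the shell, vanish by spherical symmetry. We obtain
\begin{equation}
\mathcal F=2\pi\int L(s,r,r',z')\,ds,\qquad
L(s,r,v,w)=r^{2}\int_{-1}^{1}\left(P_s+vP_r\right)\Big|_{p=1/(v+w\zeta)}\,\zeta\,d\zeta .\label{L}
\end{equation}

This functional must vanish for every admissible $z$, so its Euler-Lagrange equation holds identically,
\begin{equation}
L_{ws}+r'L_{wr}+r''L_{wv}+z''L_{ww}=0 .
\end{equation}
The values of $r>0$, $r'>|z'|$, $r''$ and $z''$ at a given $s<0$ can be chosen freely. Hence $L_{wv}=L_{ww}=0$, and then $L_{ws}=L_{wr}=0$. Thus $L_w$ is a constant, which we call $-2k/3$.

For fixed $s$ and $r$, let $U(y)$ and $V(y)$ be the values of $p^{3}f_s$ and $p^{3}f_r$ at $p=1/y$. Differentiating Eq.~(\ref{L}) with respect to $w$, we find
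\begin{equation}
r^{2}\int_{-1}^{1}\left[U(v+w\zeta)+vV(v+w\zeta)\right]\zeta^{2}d\zeta=\frac{2k}{3}.\label{UV}
\end{equation}
At $w=0$ this says that
\begin{equation}
U(y)+yV(y)=\frac{k}{r^{2}}\qquad\text{for all }y>0.\label{UV0}
\end{equation}
Using the last equation to eliminate $U$ from Eq.~(\ref{UV}), we get
\begin{equation}
\int_{-1}^{1}V(v+w\zeta)\,\zeta^{3}d\zeta=0 .
\end{equation}
The derivative at $w=0$ gives $V'(v)=0$. Therefore $f_r=V(s,r)/p^{3}$, and
\begin{equation}
p\left[f(s,r_2,p)-f(s,r_1,p)\right]=\frac{1}{p^{2}}\int_{r_1}^{r_2}V(s,r)\,dr .
\end{equation}
The left-hand side vanishes as $p\to0$, so $V=0$. Now Eq.~(\ref{UV0}) becomes $f_s=k/(r^{2}p^{3})$, and the same argument in the variable $s$ gives $k=0$. Consequently $f$ depends only on $p$.

Conversely, let $f=f(p)$, and from now on put
\begin{equation}
P(p)=\int_0^{p}qf(q)\,dq .
\end{equation}
For every metric $\gamma_{ij}$ we have $D^j(f\phi_i\phi_j-P\gamma_{ij})=\phi_iD^j(f\phi_j)$. Hence Eq.~(\ref{key}) is solved by
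\begin{equation}
E_{ij}=\kappa\hat G_{ij}+\lambda\gamma_{ij}-2\left(f\phi_i\phi_j-P\gamma_{ij}\right),\label{Eij}
\end{equation}
where $\kappa$ and $\lambda$ are constants. Setting $E_{ti}=0$ and defining $E_{tt}$ by condition (i), we obtain a conserved completion.

This proves our main result. \emph{The equipartition law with the factor (\ref{general}) has a conserved completion if and only if $f$ is independent of the area and has the form}
\begin{equation}
f=f\left(ae^{-\phi}\right).\label{main}
\end{equation}
In particular, a factor $f(a,A)$ or $f(e^{\phi}a,A)$ is admissible only if it is constant. For example, $f=1+ba^2$ has $P_s=\frac12be^{2s}p^4$, and Eq.~(\ref{L}) gives
\begin{equation}
\mathcal F=-\frac{8\pi b}{3}\int\frac{e^{2s}r^{2}r'z'}{(r'^{2}-z'^{2})^{3}}\,ds .
\end{equation}
The obstruction is therefore already present at first order in $\beta$. The admissible form of the GUP correction is $f=1+ba^{2}e^{-2\phi}$, which agrees with Eq.~(\ref{gup}) where the redshift is negligible.

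\section{Generalized Einstein field equations}

Let $f=f(p)$. We first determine how much freedom remains, following the method of Lovelock and Horndeski \cite{lovelock,horndeski}. Consider a completion that is invariant under time reversal, so that $E_{ti}=0$. Assume that $E_{ij}$ is a covariant function of $\gamma_{ij}$, $\phi$ and their first two derivatives, and is smooth where $\phi_i\ne0$. By Eq.~(\ref{key}), the tensor
\begin{equation}
B_{ij}=E_{ij}+2\left(f\phi_i\phi_j-P\gamma_{ij}\right)
\end{equation}
satisfies $D_jB^{ij}=0$ identically.

In three dimensions the curvature is determined by $\hat G_{ij}$. Thus $B^{ij}$ is a function of $\gamma_{ij}$, $\phi$, $\phi_i$, $H_{ij}=D_iD_j\phi$ and $\hat G_{ij}$. At a point, these quantities and the symmetrized derivative $D_{(j}H_{kl)}$ can be chosen independently. So can $D_j\hat G_{kl}$, subject only to $D^k\hat G_{kl}=0$.

The term of $D_jB^{ij}$ containing $D_j\hat G_{kl}$ vanishes only if
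\begin{equation}
\frac{\partial B^{ij}}{\partial\hat G_{kl}}=\gamma^{j(k}Y^{l)i}
\end{equation}
for some tensor $Y$. Imposing the symmetry in $i,j$ and contracting with $\gamma_{jk}$ gives $3Y^{li}=\gamma^{li}Y^{n}{}_{n}$. So the Jacobian of the map $\hat G_{ij}\mapsto B_{ij}$ is a multiple of the identity. Each of the six components of $B_{ij}$ then depends only on the corresponding component of $\hat G_{ij}$, with a common slope. That slope cannot depend on $\hat G_{ij}$, and hence
\begin{equation}
B^{ij}=\kappa\,\hat G^{ij}+B_0^{ij},
\end{equation}
where $\kappa$ and $B_0^{ij}$ are, so far, functions of $\phi$, $\phi_i$ and $H_{ij}$.

The coefficient of $D_{(j}H_{kl)}$ must vanish for every $\hat G_{ij}$. Its part linear in $\hat G_{ij}$ gives $\partial\kappa/\partial H_{kl}=0$. The rest says that $\partial B_0^{ij}/\partial H_{kl}$ vanishes when symmetrized over $j,k,l$. A tensor with this property, symmetric in each of its two pairs of indices, has the symmetry type of the Riemann tensor. In three dimensions it can be written as
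\begin{equation}
\frac{\partial B_0^{ij}}{\partial H_{kl}}=\tfrac12\left(\epsilon^{ikm}\epsilon^{jln}+\epsilon^{ilm}\epsilon^{jkn}\right)W_{mn},\qquad W_{mn}=W_{nm}.
\end{equation}
The Ricci identity takes the form $\epsilon^{jln}D_jD_l\phi_k=-\epsilon_{kmq}\phi^{m}\hat G^{nq}$. With its help, the terms of $D_jB^{ij}=0$ that contain the curvature become
\begin{equation}
\hat G^{ij}X_j+\phi^{i}\,W_{mn}\hat G^{mn}=0,\qquad X_j=D_j\kappa-W_{jm}\phi^{m}.\label{curv}
\end{equation}
Contract this with a nonzero vector $e_i$ orthogonal to $\phi^i$. Since $\hat G^{ij}$ is arbitrary, $e_{(i}X_{j)}=0$, and so $X_j=0$. Then Eq.~(\ref{curv}) gives $W_{mn}=0$ and $D_j\kappa=0$. The latter holds for every $H_{ij}$, so $\kappa$ is a constant.

It remains to treat $B_0^{ij}(\phi,\phi_k)$. The coefficient of $H_{jk}$ in its divergence shows that $\partial B_0^{ij}/\partial\phi_k$ is antisymmetric in $j,k$. Being also symmetric in $i,j$, it vanishes. Covariance now gives $B_0^{ij}=\lambda(\phi)\gamma^{ij}$, and conservation makes $\lambda$ constant.

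Therefore, \emph{the tensors (\ref{Eij}) are the only second order conserved completions invariant under time reversal.} We set $\lambda=0$, so that flat spacetime is a vacuum solution, and take $\kappa>0$. Requiring Einstein's equations at $f=1$ fixes $\kappa=1$.

These equations can be extended to spacetimes without a Killing vector. As in khronometric gravity \cite{blas,blanchet}, we introduce a scalar clock field $\tau$ with timelike gradient, and define
\begin{equation}
e^{-2\phi}=-g^{\mu\nu}\nabla_\mu\tau\nabla_\nu\tau,\qquad u_\mu=-e^{\phi}\nabla_\mu\tau,\qquad a_\mu=u^\nu\nabla_\nu u_\mu=h_\mu{}^{\nu}\nabla_\nu\phi .
\end{equation}
For the metric (\ref{metric}) and $\tau=t$, these are the quantities used above. Consider the action
\begin{equation}
I=\frac{1}{16\pi G}\int d^4x\sqrt{-g}\,\left(\kappa R+F\right)+I_m[g],\qquad
F=2\kappa a^{2}-4e^{2\phi}P\left(ae^{-\phi}\right),\label{action}
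\end{equation}
with minimally coupled matter. It differs from the action of \cite{blanchet} by the explicit dependence on $\phi$. Regarding $F$ as a function of $\phi$ and $a^2$, we have
\begin{equation}
\chi\equiv\frac{\partial F}{\partial(a^{2})}=2(\kappa-f),\qquad \frac12\frac{\partial F}{\partial\phi}=F-\chi a^{2}.\label{homog}
\end{equation}
Under a variation of the metric at fixed $\tau$,
\begin{equation}
\delta\phi=\tfrac12u_\mu u_\nu\delta g^{\mu\nu},\qquad \delta(a^{2})=a_\mu a_\nu\delta g^{\mu\nu}+2a^\mu\nabla_\mu\delta\phi .
\end{equation}
After one integration by parts, we obtain the generalized Einstein field equations
\begin{equation}
E_{\mu\nu}\equiv\kappa G_{\mu\nu}+\chi a_\mu a_\nu-\tfrac12Fg_{\mu\nu}+Zu_\mu u_\nu=8\pi GT_{\mu\nu},\qquad
Z=F-\chi a^{2}-\nabla_\alpha(\chi a^{\alpha}).\label{field}
\end{equation}
A cosmological constant is included by replacing $T_{\mu\nu}$ with $T_{\mu\nu}-\Lambda g_{\mu\nu}/8\pi G$.

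Let $K_{\mu\nu}=h_\mu{}^\alpha\nabla_\alpha u_\nu$, with trace $\theta$. Contracting Eq.~(\ref{field}) with $u^\mu u^\nu+h^{\mu\nu}$ gives
\begin{equation}
2\kappa R_{\mu\nu}u^\mu u^\nu-\nabla_\mu(\chi a^\mu)=8\pi G(\rho+S).
\end{equation}
All terms without derivatives of $a^\mu$ have cancelled because of the second relation in Eq.~(\ref{homog}). For a function of $a$ alone, as in \cite{blanchet}, the term $\chi a^2-F$ would remain. With the Raychaudhuri equation, the result becomes
\begin{equation}
\nabla_\mu(fa^{\mu})-\kappa\left(u^\mu\nabla_\mu\theta+K_{\mu\nu}K^{\mu\nu}\right)=4\pi G(\rho+S).\label{ray}
\end{equation}
For a static metric with $\tau=t$ we have $K_{\mu\nu}=0$, and this is exactly the law (\ref{law}). In that case
\begin{equation}
G_{ij}=\hat G_{ij}-2\phi_i\phi_j+p^{2}\gamma_{ij},\qquad Fh_{ij}=(2\kappa p^2-4P)\gamma_{ij},
\end{equation}
so the spatial part of Eq.~(\ref{field}) is the tensor (\ref{Eij}) with $\lambda=0$.

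The matter equations imply $\nabla^\mu T_{\mu\nu}=0$. By general covariance, $\nabla^\mu E_{\mu\nu}$ is proportional to $(\delta I/\delta\tau)\nabla_\nu\tau$. Its spatial projection therefore vanishes identically, and its projection on $u^\nu$ is the equation of motion of the clock,
\begin{equation}
\nabla_\mu(Zu^{\mu})+\tfrac12u^\mu\nabla_\mu F+\chi K_{\mu\nu}a^\mu a^\nu=0 .
\end{equation}
Every static metric satisfies this equation with $\tau=t$. Thus \emph{the action (\ref{action}) reproduces the equipartition law exactly, and conservation imposes no condition on the acceleration.}

For the GUP correction, $P=p^2/2+bp^4/4$. With $\kappa=1$, the action reduces to
\begin{equation}
I=\frac{1}{16\pi G}\int d^4x\sqrt{-g}\left[R+\frac{\beta l_p^{2}}{2\pi^{2}}\,a^{4}\,\nabla_\mu\tau\nabla^\mu\tau\right]+I_m[g],
\end{equation}
and general relativity is recovered at $\beta=0$. We also note that Eq.~(\ref{field}) becomes $\kappa G_{\mu\nu}=8\pi GT_{\mu\nu}$ in any region where $a=0$. A homogeneous and isotropic universe with a homogeneous clock therefore obeys the usual Friedmann equations with the constant $G/\kappa$. For the earlier equations, this case led to severe restrictions on $f$ \cite{wang}.

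\section{Modified Poisson's equation and static stars}

With $\tau=t$, the complete static system is
\begin{align}
D^{i}\left[f(p)\phi_i\right]&=4\pi Ge^{-2\phi}(\rho+S),\label{s1}\\
\kappa\hat G_{ij}&=2\left(f\phi_i\phi_j-P\gamma_{ij}\right)+8\pi GT_{ij}.\label{s2}
\end{align}
The curvature of $\gamma_{ij}$ is sourced only by the stresses and by terms at least quadratic in $\phi_i$. In the Newtonian approximation these are neglected and $e^{\phi}\simeq1$. Then Eq.~(\ref{s1}) becomes
\begin{equation}
\vec\nabla\cdot\left[\left(1+b|\vec\nabla\phi|^{2}\right)\vec\nabla\phi\right]=4\pi G\rho
\end{equation}
for the GUP correction. This is the modified Poisson equation of \cite{kibaroglu}, which belongs to the class introduced in \cite{bm}.

Now we solve the full system for $f=1+bp^2$ with $b\ge0$. We consider matter with a tangential pressure $\Pi$ and no radial pressure, as in Einstein's star cluster \cite{einstein}. Let
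\begin{equation}
\gamma_{ij}dx^idx^j=\frac{dr^{2}}{\Delta^{2}}+r^{2}d\Omega^{2}.
\end{equation}
Choose a smooth nondecreasing function $m(r)\ge0$, such that $m/r^3$ is a smooth function of $r^2$ near the center and $m=GM>0$ for $r\ge r_*$. We define $p\geq0$, $\Delta$ and $\phi$ by
\begin{equation}
p+bp^{3}=\frac{m}{r^{2}},\qquad
\Delta^{2}=1+\frac{r^{2}}{\kappa}\left(p^{2}+\tfrac32bp^{4}\right),\qquad
\phi=-\int_r^{\infty}\frac{p}{\Delta}\,dr .\label{sol}
\end{equation}
Since $p/r$ is a smooth function of $r^2$, the metric is regular at the center. At infinity, $\Delta=1+O(r^{-2})$ and $\phi=-GM/r+O(r^{-3})$, so the metric satisfies Eq.~(\ref{af}).

We use Eqs.~(\ref{s1}) and (\ref{s2}) to read off the matter tensor, which is conserved by Sec.~IV. The radial component of $\hat G_{ij}$ in an orthonormal frame is $(\Delta^2-1)/r^2$, and $2(fp^2-P)=p^2+\frac32bp^4$. Thus Eq.~(\ref{s2}) shows that the radial pressure vanishes. Equation (\ref{s1}) and the conservation law (\ref{div}) give
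\begin{equation}
\sigma\equiv\rho+2\Pi=\frac{e^{2\phi}\Delta}{4\pi Gr^{2}}\frac{dm}{dr},\qquad \frac{2\Delta}{r}\,\Pi=p\,\sigma .
\end{equation}
Therefore,
\begin{equation}
\rho=(1-\nu)\sigma,\qquad \Pi=\tfrac12\nu\sigma,\qquad \nu=\frac{pr}{\Delta}\le\frac{m}{r}.
\end{equation}
The matter vanishes for $r\ge r_*$. If $m/r\le2/3$, then $0\le\Pi\le\rho$ everywhere and the dominant energy condition holds.

Finally, replace $m(r)$ by $\epsilon\,m(r/\epsilon)$. This preserves the bound on $m/r$, and also the bound $|\phi|\le\int_0^\infty m\,r^{-2}dr$. At the surface, $p+bp^3$ grows as $1/\epsilon$, so the proper acceleration $a=e^{\phi}p$ diverges as $\epsilon\to0$. Hence \emph{the equations (\ref{field}) have regular, asymptotically flat stars that obey the dominant energy condition and have arbitrarily large surface acceleration.} By Sec.~III, the earlier equations have no such star at any acceleration when $\beta\neq0$.

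Outside the star, $r^2=GM/(p+bp^3)$. Taking $p$ as the radial variable, the potential is an elliptic integral,
\begin{equation}
\phi=-\frac{\sqrt{GM}}{2}\int_0^{p}\frac{(1+3bq^{2})\,dq}{(1+bq^{2})\sqrt{q+bq^{3}+\kappa^{-1}GM\left(q^{2}+\frac32bq^{4}\right)}} .\label{ext}
\end{equation}
For $b=0$ and $\kappa=1$, this gives $\sinh^2\phi=GMp$, and the metric is the Schwarzschild solution. For $b>0$, the integrand decays as $q^{-2}$, so $\phi$ stays bounded as $r\to0$. The static exterior of a given mass therefore has a finite maximal redshift and no Killing horizon. This statement refers to $\tau=t$. With a freely falling clock we have $a=0$, and the Schwarzschild black hole remains a solution.

\section{Conclusion}

In this work, we determined when a modified Unruh temperature or equipartition rule can be reconciled with the conservation of energy and momentum. The field equations of \cite{wang,kibaroglu,rostami1,rostami2} were found to exclude isolated static bodies for the GUP and Debye corrections. No choice of the remaining components, at any differential order, makes those laws identically conserved. Among all factors $f(\phi,a,A)$, exactly the functions of $ae^{-\phi}$ are admissible. For them, the second order static equations are given by Eq.~(\ref{Eij}) and their covariant extension by Eq.~(\ref{field}). The constraint on the acceleration disappears, the modified Poisson equation is retained, and exact stars exist.

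The classification assumes the pointwise law (\ref{law}) and the conditions (i)--(iii). The combination $ae^{-\phi}$ is forced by conservation, and we have not derived it from a microscopic model. It depends on the normalization of time, which is fixed at infinity in the static case and by the clock field in general. Conservation also implies that test bodies follow geodesics. The force needed to hold a body at rest is then its mass times $a$, without the additional factor $f$ proposed in \cite{kibaroglu}.

We have not established dynamical stability, and the extension to time dependent fields is not unique. For actions of the Blanchet-Marsat type, Flanagan found conditions under which the kinetic term of the clock has the conventional sign in the slow motion limit \cite{flanagan}. In our notation they read $f\le\kappa$ and $d(pf)/dp\le\kappa$. For $\beta>0$ they require $3bp^2\le\kappa-1$, so they fail at every nonzero acceleration if $\kappa=1$, and at large accelerations if $\kappa>1$. An instability of the action (\ref{action}) should be expected there. Terms quadratic in $K_{\mu\nu}$ can be added without changing the static equations or their solutions. We leave open whether such terms give a stable evolution at all accelerations.

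\end{document}
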